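\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\m{\mathfrak{m}}
\def\<{\langle}
\def\>{\rangle}
\def\PP{P\!P}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[From piecewise polynomials to Minkowski weights]{The image and kernel of the map from piecewise polynomials to Minkowski weights}
\author{Claude}
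\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension at least three, we construct a complete toric variety for which the map from equivariant to ordinary Chow cohomology vanishes in all positive degrees. For projective toric varieties and rational coefficients, we determine the possible sets of degrees in which this map is not surjective, and we give the optimal bound for the degrees of generators of its kernel in terms of the number of fixed points. We also prove that, on any complete toric variety, the rational map is surjective if and only if its kernel is generated in degree one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X = X(\Delta)$ be the toric variety of a complete fan $\Delta$ in $N_\R$, with $N \cong \Z^n$. Let $T$ be its dense torus and $M$ the lattice dual to $N$. Our conventions are those of \cite{Fulton93}. Both rings in the natural map of operational Chow cohomology
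\[
\iota^*: A^*_T(X) \rightarrow A^*(X)
\]
are combinatorial. The source consists of the integral piecewise polynomials on $\Delta$ \cite{Payne06}, and the target consists of the Minkowski weights \cite{FS97}. Katz and Payne computed the map itself \cite[Theorem~1.4]{KP08}: a piecewise polynomial $f$ of degree $k$ goes to the weight whose value on a codimension $k$ cone $\tau$ is
\[
\sum_{\sigma \succeq \tau} e_{\sigma,\tau} f_\sigma,
\]
where $\sigma$ runs over maximal cones and the $e_{\sigma,\tau}$ are equivariant multiplicities.

Write $\iota^*_\Q$ for the map with rational coefficients. When $\Delta$ is simplicial, $\iota^*_\Q$ is onto and its kernel is the ideal generated by $M$. Katz and Payne showed that both properties can fail, by exhibiting a projective threefold with a cokernel in degree two and an extra generator of the kernel in degree three \cite[Theorem~1.6]{KP08}. Recently, Cobb and Schenck identified the two defects with the first two Koszul homology groups of an explicit module, and proved that the kernel never needs generators of degree two \cite{CS26}. Here we determine how badly the two properties can fail. Our main result is that the image can be as small as it could possibly be.

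\begin{theorem} \label{vanishing}
For every $n \geq 3$, there is a complete toric variety $X$ of dimension $n$ such that $\iota^*: A^k_T(X) \rightarrow A^k(X)$ is zero for all $k > 0$.
\end{theorem}

\noindent The range of dimensions is optimal, since fans of dimension at most two are simplicial. Note that $A^n(X) \cong \Z$, so the theorem says in particular that no nonzero multiple of the generator of this group lifts to an equivariant class. In dimension at least four, we prove considerably more.

\begin{theorem} \label{rigid}
For every $n \geq 4$ and every $d$, there is a complete $n$-dimensional fan on which all piecewise polynomials of degree at most $d$ are global polynomials.
\end{theorem}

\noindent Again the range of dimensions is optimal. On every complete three-dimensional fan, the piecewise cubics modulo global cubics have rank at least ten (Proposition~\ref{cubics}). Threefolds therefore need a separate argument, which we give in Section~\ref{threefolds}. Theorem~\ref{rigid} is proved in Section~\ref{higher}.

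\begin{remark}
In degree one, Theorems~\ref{vanishing} and \ref{rigid} reduce to the existence of complete toric varieties with trivial Picard group, which is well known \cite{Eikelberg92, Fulton93, PS17}. Trivial Picard group is not enough for Theorem~\ref{vanishing}; for Fulton's threefold, $\iota^*$ has rank two in degree two \cite[Example~4.4]{CS26}. Payne found threefolds on which all toric vector bundles of rank at most three are trivial \cite{Payne09}. His argument concerns those piecewise polynomials that are elementary symmetric functions of at most three linear forms on each cone.
\end{remark}

If $X$ is projective, then the image of $\iota^*$ contains the powers of an ample class, so $\iota^*_\Q$ is surjective in degrees $0$ and $n$. It is also surjective in degree one \cite[Theorem~4.5]{KP08}. There are no other constraints on the set of degrees in which it is surjective.

\begin{theorem} \label{cokernels}
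Let $n \geq 3$, and let $m_2, \ldots, m_{n-1}$ be nonnegative integers. There is a projective toric variety of dimension $n$ such that, for $2 \leq k \leq n-1$, the cokernel of $\iota^*$ in degree $k$ has rank
\[
m_k \left( \binom{n}{k} - 1 \right).
\]
In particular, the sets of degrees in which $\iota^*_\Q$ can fail to be surjective on a projective toric $n$-fold are exactly the subsets of $\{2, \ldots, n-1\}$.
\end{theorem}

\noindent We prove this in Section~\ref{projective}, by realizing the Katz--Payne formula as the edge map of a spectral sequence.

Our last two results concern the kernel. The first says that the two failures discovered in \cite{KP08} always occur together.

\begin{theorem} \label{equivalence}
Let $X$ be a complete toric variety with $s$ torus fixed points. Then the image of $\iota^*$ has rank at most $s$, and the following are equivalent.
\begin{enumerate}
\item The map $\iota^*_\Q$ is surjective.
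\item The kernel of $\iota^*_\Q$ is generated in degree one.
\item The image of $\iota^*$ has rank $s$.
\end{enumerate}
\end{theorem}

\noindent That (1) implies (2) and (3) is due to Cobb and Schenck \cite[Corollaries~B and 2.4]{CS26}. We obtain the converses by showing that equivariant Chow homology is torsion free over $\Sym^*(M_\Q)$.

\begin{theorem} \label{kernels}
Let $X$ be a projective toric variety of dimension $n$ with $s \geq n+3$ torus fixed points. Then the kernel of $\iota^*_\Q$ is generated, as an ideal, in degrees at most $s-2$. For every $n \geq 3$ and $s \geq n+3$, there is such a variety for which a generator of degree $s-2$ is needed.
\end{theorem}

\noindent In particular, there is no bound depending only on the dimension, even for projective threefolds. The upper bound uses the approximation method of Derksen and Sidman \cite{DS04}. Related regularity bounds for splines on three-dimensional fans, in terms of the sizes of the cones, are due to DiPasquale \cite{DiPasqualeReg}. Theorems~\ref{equivalence} and \ref{kernels} are proved in Section~\ref{kernel section}.

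\begin{remark}
We do not determine which sets of degrees containing $n$ occur in the analogue of Theorem~\ref{cokernels} for nonprojective varieties, or whether the bound in Theorem~\ref{kernels} holds without projectivity.
\end{remark}

\section{Piecewise polynomials and equivariant multiplicities} \label{preliminaries}

From now on, piecewise polynomials and Minkowski weights have rational coefficients, and we write $\iota^*$ for $\iota^*_\Q$. Nothing is lost in Theorems~\ref{vanishing} and \ref{rigid}, because the integral groups are torsion free. Let $S = \Sym^*(M_\Q)$, and let $\PP^*(\Delta)$ be the $S$-algebra of piecewise polynomials. For a cone $\tau$, we regard $\tau^\perp$ as a subspace of $M_\Q$, and write $S_\tau = S/(\tau^\perp)$ for the ring of polynomials on $\tau$. A \emph{wall} is a cone of codimension one, and two maximal cones are \emph{adjacent} if they share a wall. Since $\Delta$ is complete, polynomials $f_\sigma$ on the maximal cones form a piecewise polynomial as soon as they agree along the walls.

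If $\gamma$ is a facet of $\tau$, let $v_{\tau/\gamma}$ be the primitive generator of the image of $\tau$ modulo $\Span \gamma$. Set $e_{\sigma,\tau} = 0$ when $\tau$ is not a face of the maximal cone $\sigma$. We use the following facts from \cite{KP08}.

\begin{enumerate}
\item[(E1)] If $\tau$ is a face of $\sigma$ of codimension $j$, then $e_{\sigma,\tau}$ is nonzero, and is a sum of terms $1/(u_1 \cdots u_j)$ in which $u_1, \ldots, u_j$ is a basis for $\tau^\perp$. It is compatible with automorphisms of $N$, and $e_{\sigma,\sigma} = 1$. See Definition~2.2 and the proof of Lemma~2.3 there.
\item[(E2)] For $u \in \gamma^\perp$, we have $u \cdot e_{\sigma,\gamma} = \sum_\tau \< u, v_{\tau/\gamma} \> e_{\sigma,\tau}$, summed over the cones $\tau$ having $\gamma$ as a facet. This is Proposition~3.4, applied modulo $\Span \gamma$.
\item[(E3)] For $f \in \PP^k(\Delta)$, the sum $c_f(\tau) = \sum_\sigma e_{\sigma,\tau} f_\sigma$ is a homogeneous polynomial of degree $k - \codim \tau$, and $\iota^* f$ is the restriction of $c_f$ to the cones of codimension $k$. See Proposition~1.2 and Theorem~1.4.
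\end{enumerate}

\noindent By (E2),
\begin{equation} \label{relation}
u \cdot c_f(\gamma) = \sum_\tau \< u, v_{\tau/\gamma} \> \, c_f(\tau) \qquad \mbox{for } u \in \gamma^\perp.
\end{equation}
Recall also that $\iota^*$ kills the global polynomials of positive degree.

We control piecewise polynomials by two elementary observations.

\begin{lemma} \label{neighbor}
Suppose $\sigma$ and $\sigma'$ are adjacent to the same maximal cone, along walls $\tau$ and $\tau'$. Then $f_\sigma - f_{\sigma'}$ vanishes on $\Span \tau \cap \Span \tau'$, for every $f \in \PP^*(\Delta)$.
\end{lemma}

\begin{proof}
On this subspace, both polynomials agree with the polynomial attached to the common neighbor.
\end{proof}

\begin{lemma} \label{interpolation}
Let $u_1, \ldots, u_m$ be distinct points of $M_\Q$, no three collinear. Let $f_1, \ldots, f_m \in S$ be homogeneous of degree $k$, and suppose $u_i - u_j$ divides $f_i - f_j$ for all $i \neq j$. Then there is a homogeneous $F \in S[t]$ of degree $k$ such that $F(u_i) = f_i$ for all $i$.
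\end{lemma}

\begin{proof}
By induction on $m$, we may subtract an interpolating polynomial and assume $f_1 = \cdots = f_{m-1} = 0$. The linear forms $u_m - u_i$ are pairwise nonproportional, so $f_m = g \prod_{i<m} (u_m - u_i)$ for some $g \in S$. Take $F = g \prod_{i<m} (t - u_i)$.
\end{proof}

\noindent This is Newton interpolation, familiar from the equivariant cohomology of complete graphs; compare \cite{GZ03}.

\section{Vanishing in dimension three} \label{threefolds}

We begin with a dimension count, of a kind that is standard in spline theory \cite{Billera88}.

\begin{proposition} \label{cubics}
If $\Delta$ is a complete fan in $\R^3$, then $\dim \PP^3(\Delta) \geq 20$.
\end{proposition}

\begin{proof}
Let $d_i$ be the number of $i$-dimensional cones. In the complex of signed restriction maps
\[
\bigoplus_{\dim \sigma = 3} S_\sigma \rightarrow \bigoplus_{\dim \tau = 2} S_\tau \rightarrow \bigoplus_{\dim \rho = 1} S_\rho,
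\]
the second map is onto in degree three, since a cubic on a wall can vanish on one of its rays and not on the other. Hence $\dim \PP^3(\Delta) \geq 10 d_3 - 4 d_2 + d_1$. By Euler's formula $d_1 - d_2 + d_3 = 2$, this bound equals $20 + 3(2d_2 - 3d_1)$. Every ray lies in at least three walls, so $2d_2 \geq 3d_1$.
\end{proof}

The global cubics account for only ten dimensions. We will use symmetry to force all of the others into the kernel of $\iota^*$.

\begin{example}[A twisted prism] \label{prism}
Let $N = \Z^3$, with coordinates $x,y,z$, and let $G$ be the dihedral group of order eight generated by the half-turns
\[
J(x,y,z) = (x,-y,-z) \mbox{ \ and \ } J'(x,y,z) = (y,x,-z).
\]
Their product $R = J'J$ is the quarter-turn $(x,y,z) \mapsto (-y,x,z)$. Given six vectors $p_1,p_2,p_3,q_1,q_2,q_3$, let $\sigma_+$ be the cone spanned by the $R$-orbits of $Jp_3$, $p_1$, $q_1$, and $J'q_3$, let $\sigma_- = J\sigma_+$, and let
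\[
\begin{array}{ll}
\theta = \< p_1,p_2,p_3,Jp_1,Jp_2,Jp_3 \>, & \kappa_+ = \< p_1,p_2,q_2,q_1 \>, \\
\theta' = \< q_1,q_2,q_3,J'q_1,J'q_2,J'q_3 \>, & \kappa_- = \< p_2,p_3,q_3,q_2 \>.
\end{array}
\]
Write $w(\varphi,z) = (\cos \varphi, \sin \varphi, z)$, and start from
\[
\begin{array}{lll}
p_1 = w(\pi/16,1), & p_2 = w(\pi/16 + \varepsilon,0), & p_3 = w(\pi/16,-1), \\
q_1 = w(3\pi/16,1), & q_2 = w(3\pi/16 - \varepsilon,0), & q_3 = w(3\pi/16,-1).
\end{array}
\]
For $\varepsilon = 0$, the $G$-translates of these cones are the cones over the faces of a prism on a regular $16$-gon, with every second side cut in half horizontally. For small $\varepsilon > 0$, the uncut sides bulge into hexagons. We then have a complete real fan whose maximal cones are the cones over two $16$-gons, eight hexagons, and sixteen quadrilaterals, all strictly convex.

The rays of a complete three-dimensional fan can be moved slightly, and independently, without changing its combinatorial type. Since $G$ acts freely on the $48$ rays, any small perturbation of the six vectors gives another $G$-invariant complete fan. We let $\Delta$ be the fan given by a small rational perturbation that is general in the sense of Lemma~\ref{general} below.
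\end{example}

We view vectors as points and linear forms as lines in the projective plane. Let $a_+$ be an equation for the line through $p_1$ and $Jp_3$, let $b_+$ be an equation for the line through $q_1$ and $J'q_3$, and set $a_- = a_+ \circ J$ and $b_- = b_+ \circ J'$. So $a_\pm$ vanishes on the wall $\theta \cap \sigma_\pm$, and $b_\pm$ vanishes on $\theta' \cap \sigma_\pm$. Consider the four points
\[
\xi = a_+ \cap a_-, \quad \xi' = b_+ \cap b_-, \quad
\eta_+ = \overline{p_1p_2} \cap \overline{q_1q_2}, \quad
\eta_- = \overline{p_3p_2} \cap \overline{q_3q_2}.
\]

\begin{lemma} \label{general}
The following hold for all $(p_1, \ldots, q_3)$ in a nonempty Zariski open set.
\begin{enumerate}
\item $\xi = (0:1:\alpha)$ and $\xi' = (1:-1:\beta)$, with $\alpha \beta (\beta^2 - 2\alpha^2) \neq 0$.
\item If $\lambda$ and $\mu$ are constants such that one of the forms
\[
\lambda \, a_+a_- - \mu \, b_+b_- \mbox{ \ and \ } \lambda \, x \, a_+a_- - \mu \, (x+y) \, b_+b_-
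\]
vanishes at both $\eta_+$ and $\eta_-$, then $\lambda = \mu = 0$.
\item The three lines $\ell_i = \overline{p_iq_i}$ are not concurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
Each condition is Zariski open, so it is enough to satisfy them one at a time, by configurations that need not define a fan. This is clear for (3).

The lines $a_+$ and $b_+$ can be prescribed arbitrarily and independently. The involutions $J$ and $J'$ fix the projective lines $x = 0$ and $x+y = 0$ pointwise, so $\xi$ and $\xi'$ are the points where $a_+$ and $b_+$ meet these two lines. Hence $\alpha$ and $\beta$ can take any values, which gives (1).

For (2), fix general $p_1,p_3,q_1,q_3$. Then the line $a_+$ differs from $b_+$, $b_-$, and $x+y$, so each of the two displayed expressions ranges over a pencil spanned by linearly independent forms. No member of a pencil passes through two general points. Finally, every general pair $(\eta_+,\eta_-)$ occurs, by taking $p_2 = \overline{p_1\eta_+} \cap \overline{p_3\eta_-}$ and $q_2 = \overline{q_1\eta_+} \cap \overline{q_3\eta_-}$.
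\end{proof}

\begin{proposition} \label{invariant cubics}
On the fan $\Delta$ of Example~\ref{prism}, every element of $\PP^2(\Delta)$ and every $G$-invariant element of $\PP^3(\Delta)$ is a global polynomial.
\end{proposition}

\begin{proof}
Let $f$ be a piecewise polynomial of either kind. By Lemma~\ref{neighbor}, applied to the eight hexagonal cones, $g = f_{\sigma_+} - f_{\sigma_-}$ vanishes on the $R$-orbits of $\xi$ and $\xi'$, that is, at
\[
(0:\pm 1:\alpha), \quad (\pm 1:0:\alpha), \quad (\pm 1:\pm 1:\beta).
\]
These eight points lie on no conic. Indeed, a quadratic form vanishing at the first four is $\lambda(z^2 - \alpha^2x^2 - \alpha^2y^2) + \mu xy$, and the last four give $\lambda(\beta^2 - 2\alpha^2) \pm \mu = 0$. So $g = 0$ in the quadratic case. In the cubic case, $g$ is invariant under $R^2$, which acts by $-1$ on the plane $z = 0$, so $z$ divides $g$. Then $g/z$ vanishes at the eight points, and again $g = 0$. In this case $f_{\sigma_+} = f_{\sigma_-}$ is a $G$-invariant polynomial. In both cases we may therefore subtract a global polynomial and assume that $f$ vanishes on $\sigma_+$ and $\sigma_-$.

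Now $a_+a_-$ divides $f_\theta$ and $b_+b_-$ divides $f_{\theta'}$. In the quadratic case the quotients are constants. In the cubic case they are linear forms invariant under $J$ and $J'$, and hence are multiples of $x$ and $x+y$, respectively. By Lemma~\ref{neighbor}, applied to $\kappa_+$ and $\kappa_-$, the difference $f_\theta - f_{\theta'}$ vanishes at $\eta_+$ and $\eta_-$. Part (2) of Lemma~\ref{general} gives $f_\theta = f_{\theta'} = 0$.

It follows that $f_{\kappa_+}$ vanishes on the three lines $\overline{p_1p_2}$, $\overline{q_1q_2}$, and $\ell_1$, and that $f_{\kappa_-}$ vanishes on $\overline{p_3p_2}$, $\overline{q_3q_2}$, and $\ell_3$. In the quadratic case both are zero. In the cubic case each is a constant times the product of its three lines, and the two agree on $\ell_2$. If they were not both zero, their common restriction to $\ell_2$ would be nonzero, with divisor
\[
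p_2 + q_2 + (\ell_1 \cap \ell_2) = p_2 + q_2 + (\ell_3 \cap \ell_2).
\]
This contradicts part (3) of Lemma~\ref{general}.

So $f$ vanishes on $\theta$, $\theta'$, $\kappa_+$, and $\kappa_-$. The same argument applies to each $G$-translate of $f$, and hence $f = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing} for $n = 3$]
Let $\Delta$ be the fan of Example~\ref{prism}. Every piecewise quadratic is global, and so is every piecewise linear function, as one sees by multiplying it by $x$. Therefore $\iota^*$ vanishes in degrees one and two. In degree three, $\iota^* f$ is the number $\sum_\sigma e_{\sigma,0} f_\sigma$. Since $G$ acts by automorphisms of $N$ that preserve $\Delta$, this number does not change when $f$ is replaced by its average over $G$. The average is a global polynomial, by Proposition~\ref{invariant cubics}, so $\iota^* f = 0$. In higher degrees the target is zero.
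\end{proof}

\section{Fans with only global polynomials in low degrees} \label{higher}

Fix $n \geq 4$ and, as we may, $d \geq 2$. We will fill most of a half-space with pairwise adjacent cones, using the moment curve as in the construction of neighborly polytopes. On these cones, a piecewise polynomial is given by a single interpolating polynomial. We then reflect in the boundary of the half-space, and merge many additional cones with their mirror images. Each merged cone imposes a relation between the interpolating polynomials on the two sides.

Write points of $N_\R = \R^{n-4} \times \R^3 \times \R$ as $(w,\phi,y)$, and identify $\phi$ with the polynomial $\phi(x) = \phi_0 + \phi_1 x + \phi_2 x^2$. Set
\[
r = d(2d+1) + 1, \qquad C = \{4d, 8d, \ldots, 4dr\}, \qquad m = 4dr + d.
\]
Let $E$ be the set of linear functions $w_1, \ldots, w_{n-4}$ and $-(w_1 + \cdots + w_{n-4})$, so $E = \{0\}$ if $n = 4$. Let $U$ be the union of $E$ with the functions
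\[
p_j = j \, \phi(j) - j^4 y, \qquad 1 \leq j \leq m,
\]
and let $h$ be the maximum of the functions in $U$. Since the elements of $E$ sum to zero, $h$ is nonnegative. For $c \in C$, and positive rational numbers $\varepsilon$ and $H$, put
\[
\lambda_c = \phi(c) - d^2 \phi_2, \qquad \ell_c = \varepsilon \lambda_c - (H + c^{2d+1}) y, \qquad K_c = \{ y \geq 0, \ \ell_c \geq h \}.
\]
We say that two of the functions in $U \cup \{\ell_c\}_{c \in C}$ are \emph{neighbors} if there is a point with $y > 0$ at which they are equal to each other and strictly greater than all the rest.

\begin{lemma} \label{configuration}
If $\varepsilon$ is small enough, and $H$ is large enough in terms of $\varepsilon$, then the following hold.
\begin{enumerate}
\item $K_c \cap K_{c'} = \{0\}$ for $c \neq c'$.
\item Any two elements of $U$ are neighbors.
\item If $|j - c| < d$, then $\ell_c$ and $p_j$ are neighbors.
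\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $K_c \cap K_{c'} \cap \{y = 0\}$ contains a unit vector for arbitrarily small $\varepsilon$. These vectors satisfy $0 \leq h \leq \varepsilon \lambda_c$ and $0 \leq h \leq \varepsilon \lambda_{c'}$, so they have a limit point at which $h = 0$ and $\lambda_c, \lambda_{c'} \geq 0$. At this point $w = 0$, and $\phi(j) \leq 0$ for $1 \leq j \leq m$. From $\lambda_c \geq 0$ we get $\phi_2 \leq 0$. Let $b = (c+c')/2$, an integer between $1$ and $m$, and let $a = |c-c'|/2 \geq 2d$. Then
\[
0 \leq \lambda_c + \lambda_{c'} = 2\phi(b) + 2(a^2 - d^2)\phi_2,
\]
which forces $\phi_2 = 0$. Then $\phi(c) = \phi(c') = 0$, so $\phi = 0$, a contradiction.

Now fix a small $\varepsilon$. As $H$ increases, the sets of unit vectors in $K_c \cap K_{c'}$ form a decreasing family of compact sets. Their intersection lies in $\{y = 0\}$, and hence is empty. So they are empty for large $H$.

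(2) When $y = 1$ we have $p_j = \psi(j)$, where $\psi = x\phi - x^4$ is an arbitrary quartic with leading coefficient $-1$ and constant term zero. The values of the elements of $E$ are arbitrary, subject to having sum zero. We make a given pair the only maximal elements of $U$, as follows.
\begin{itemize}
\item For $p_i$ and $p_j$, take $\psi = i^2j^2 - (x-i)^2(x-j)^2$ and $w = 0$.
\item For $e \in E$ and $p_j$, take $\psi = \delta x - x^2(x-j)^2$. If $n = 4$, let $\delta = 0$. Otherwise, let $\delta$ be small and positive, and choose $w$ so that $e = \delta j$ and the other elements of $E$ are negative.
\item For $e, e' \in E$, take $\psi = -x^4$, and choose $w$ so that $e = e' \geq 0$ and any other elements of $E$ are negative.
\end{itemize}
For large $H$, every $\ell_c$ is less than $h$ at these finitely many points.

(3) Take $w = 0$, $y = 0$, and $\phi = \delta - (x-j)^2$, where
\[
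\delta = \varepsilon \big( d^2 - (c-j)^2 \big) / (j - \varepsilon).
\]
For small $\varepsilon$ we have $0 < \delta < 1$. At this point $\ell_c = p_j = j\delta > 0$, and the other elements of $U$ are nonpositive. So the point lies in $K_c$, and by (1) the other $\ell_{c'}$ are less than $h$ there. The hyperplane $\ell_c = p_j$ differs from $y = 0$, so we can move the point slightly within it to make $y$ positive.
\end{proof}

Fix such $\varepsilon$ and $H$, with $H \geq m^4$. For $u \in U$, let $\sigma_u$ be the set of points with $y \geq 0$ at which $u$ is maximal in $U \cup \{\ell_c\}$. By part (1), the corresponding set for $\ell_c$ is $K_c$. By parts (2) and (3), all of these cones are $n$-dimensional. We denote the reflection $y \mapsto -y$ by a bar, both on cones and on linear functions.

Add a common multiple of $y$ to the functions in $U \cup \{\ell_c\}$, large enough to make all coefficients of $y$ positive, and let $P \subset M_\R$ be the convex hull of the resulting functions and their reflections. The polytope $P$ is $n$-dimensional, since $E$ and $p_1, \ldots, p_4$ affinely span $M_\R$. The maximal cones of its outer normal fan $\Sigma$ are the $\sigma_u$, the $K_c$, and their reflections. In particular, the elements of $U \cup \{\ell_c\}$ are vertices of a translate of $P$, so no three of them are collinear.

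\begin{lemma} \label{merging}
The cones $\sigma_u$ and $\overline{\sigma}_u$, for $u \in U$, and the sets $\widehat K_c = K_c \cup \overline{K}_c$, for $c \in C$, are the maximal cones of a complete rational fan $\Delta$.
\end{lemma}

\begin{proof}
Fix $c$. For $u \in U$, write $\ell_c - u = a_u - t_u y$, where the linear function $a_u$ does not involve $y$. Since $H \geq m^4$, each $t_u$ is positive. Therefore
\[
\widehat K_c = \{ a_u \geq t_u |y| \mbox{ for all } u \in U \} = \{ a_u \pm t_u y \geq 0 \mbox{ for all } u \in U \}
\]
is a convex rational polyhedral cone. On its face $a_u = t_u y$ we have $y \geq |y|$, so this is a face of $K_c$. Likewise, the face $a_u = -t_u y$ is a face of $\overline{K}_c$. Thus every proper face of $\widehat K_c$ belongs to $\Sigma$, and in particular $\widehat K_c$ is pointed.

For each $c$, remove from $\Sigma$ the cones that meet the interior of $\widehat K_c$, and add $\widehat K_c$. Distinct $\widehat K_c$ meet only at the origin. The result is therefore a collection of pointed cones that is closed under taking faces, and whose relative interiors partition $N_\R$. Such a collection is a complete fan.
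\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $\Delta$ be the fan of Lemma~\ref{merging}, and let $f \in \PP^k(\Delta)$, with $k \leq d$. Any two cones $\sigma_u$ and $\sigma_{u'}$ share a wall in the hyperplane $u = u'$. By Lemma~\ref{interpolation}, there are $F^+, F^- \in S[t]$, homogeneous of degree $k$, such that $f$ is given by $F^+(u)$ on $\sigma_u$ and by $F^-(\overline u)$ on $\overline{\sigma}_u$, for all $u \in U$.

Let $f_c$ be the polynomial giving $f$ on $\widehat K_c$. If $|j - c| < d$, then on the hyperplane $\ell_c = p_j$ we have $f_c = F^+(p_j) = F^+(\ell_c)$. These are $2d - 1 > k$ distinct hyperplanes, so $f_c = F^+(\ell_c)$. The same argument applies in the other half-space, and hence
\begin{equation} \label{matching}
F^+(\ell_c) = f_c = F^-(\overline{\ell}_c) \qquad \mbox{for all } c \in C.
\end{equation}

Fix a point $v = (w,\phi,y)$ with $\phi_2 y \neq 0$, and evaluate the coefficients of $F^\pm$ at $v$ to get $F^\pm_v \in \R[t]$. We have $\ell_c(v) = A(c) - B(c)$ and $\overline{\ell}_c(v) = A(c) + B(c)$, where
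\[
A(x) = \varepsilon(\phi(x) - d^2\phi_2) \mbox{ \ and \ } B(x) = (H + x^{2d+1})y
\]
have degrees exactly $2$ and $2d+1$. Let $\Phi(a,b) = F^+_v(a-b) - F^-_v(a+b)$, a polynomial of degree at most $d$. Then $\Phi(A(x),B(x))$ has degree at most $d(2d+1) < r$, and it vanishes at the $r$ points of $C$, by (\ref{matching}). So it is zero. The products $A^iB^j$ with $i + j \leq d$ have distinct degrees $2i + (2d+1)j$, and hence $\Phi = 0$.

Since $a-b$ and $a+b$ are independent variables, $F^+_v$ and $F^-_v$ are the same constant. This holds for a dense set of points $v$, so $F^+ = F^-$ lies in $S$. By (\ref{matching}), $f$ equals this polynomial on every maximal cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing} for $n \geq 4$]
Apply Theorem~\ref{rigid} with $d = n$.
\end{proof}

\section{Cokernels for projective toric varieties} \label{projective}

Give $\Delta$ the topology whose open sets are the subfans. Piecewise polynomials form a sheaf, with stalks $S_\tau$, and we write $H^q(\Lambda)$ for its cohomology on a subfan $\Lambda$. These are graded $S$-modules. We need three standard facts, for which see \cite{BBFK02} and \cite[Section~3]{BL03}. First, the fan of faces of a single cone has no higher cohomology, so $H^*(\Lambda)$ is computed by the \v{C}ech complex of the cover by maximal cones. Second, the sheaf is flabby on any simplicial fan. Third, since $\Delta$ is complete, $H^*(\Delta)$ is the cohomology of the cellular complex
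\[
C^q = \bigoplus_{\codim \tau = q} S_\tau,
\]
whose differential $\delta$ is the sum of the restriction maps, with incidence signs $[\tau:\gamma]$. To fix the signs, choose a generator $\omega_\tau$ for the top exterior power of $\tau^\perp \cap M$, with $\omega_\sigma = 1$ for maximal cones, and define $[\tau:\gamma] = \pm 1$ by the contraction
\[
v_{\tau/\gamma} \,\lrcorner\, \omega_\gamma = [\tau:\gamma] \, \omega_\tau.
\]

The spectral sequence below is a combinatorial form of the Koszul duality between equivariant and ordinary cohomology, studied for toric varieties by Weber \cite{Weber04}. What we need is its relation to the formula in (E3).

\begin{proposition} \label{spectral}
There is a spectral sequence of graded vector spaces
\[
E^2_{p,q} = \Tor^S_p(H^q(\Delta), \Q), \qquad d^r: E^r_{p,q} \rightarrow E^r_{p-r,q-r+1},
\]
whose abutment on the diagonal $p = q$ is the space of Minkowski weights. Up to a sign in each degree, the edge map from $E^2_{0,0} = \PP^*(\Delta)/(M)$ is induced by $\iota^*$.
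\end{proposition}

\begin{proof}
Consider the double complex $C^q \otimes \bigwedge^p M_\Q$, with differentials $\delta$ and the Koszul differential $\partial$, and with total degree $q - p$. Both differentials preserve the internal grading in which both copies of $M$ have degree one. Taking cohomology with respect to $\delta$ first gives the spectral sequence.

The Koszul homology of $S_\tau$ is $\bigwedge^* \tau^\perp$. So the total complex is quasi-isomorphic to its subcomplex with terms
\[
W^q_p = \bigoplus_{\codim \tau = q} {\textstyle \bigwedge^p} \tau^\perp,
\]
on which $\partial$ is zero. Since $W^q_p = 0$ for $q < p$, the cohomology in total degree zero is the sum of the kernels of the maps $\delta: W^k_k \rightarrow W^{k+1}_k$. An element of $W^k_k$ has the form $(c(\tau)\omega_\tau)_\tau$, and the $\gamma$-component of its image is the contraction of $\omega_\gamma$ with $\sum_\tau c(\tau) v_{\tau/\gamma}$. So the kernel is the space of codimension $k$ Minkowski weights.

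Now let $f \in \PP^k(\Delta)$. Identify $S \otimes \bigwedge^* M_\Q$ with the polynomial differential forms on $N_\Q$, so $\partial$ is contraction with the Euler vector field. Define elements of the double complex by
\[
z_q = \big( c_f(\tau) \, \omega_\tau \big)_{\codim \tau = q} \mbox{ \ and \ } z'_q = \big( dc_f(\tau) \wedge \omega_\tau \big)_{\codim \tau = q},
\]
with coefficients reduced to $S_\tau$. The coefficients of $\partial \omega_\tau$ lie in $\tau^\perp$, so Euler's identity gives $\partial z'_q = (k-q) z_q$. If $\gamma$ has codimension $q+1$, then (\ref{relation}) gives the identity of polynomial forms
\[
\sum_\tau \, [\tau:\gamma] \, c_f(\tau) \, \omega_\tau = \sum_\tau c_f(\tau) \, (v_{\tau/\gamma} \,\lrcorner\, \omega_\gamma) = c_f(\gamma) \, \partial \omega_\gamma.
\]
Apply $d$, use $d \partial \omega_\gamma = (q+1)\omega_\gamma$, and reduce the coefficients to $S_\gamma$. The result is $\delta z'_q = (q+1) z_{q+1}$. Therefore $(k-q) z_q \pm (q+1) z_{q+1}$ is a coboundary in the total complex. Combining these relations for $0 \leq q < k$ shows that $z_0 = f$ is cohomologous to $\pm z_k$. By (E3), $z_k$ is the Minkowski weight $\iota^* f$.
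\end{proof}

\begin{corollary} \label{linear}
Suppose $\Tor^S_p(H^q(\Delta),\Q)$ is concentrated in degree $p+1$, for all $p \geq 0$ and $q \geq 1$. Then, for $k \geq 2$, the cokernel of $\iota^*$ in degree $k$ is isomorphic to $\Tor^S_{k-1}(H^{k-1}(\Delta),\Q)$.
\end{corollary}

\begin{proof}
The cokernel has a filtration with quotients $E^\infty_{q,q}$, for $q \geq 1$. The term $E^r_{q,q}$ lies in degree $q+1$. The differential into it comes from a term in degree $q+r+1$. The differential out of it goes to $E^r_{q-r,q-r+1}$, which is zero if $r > q$, and lies in degree $q-r+1$ otherwise. So both vanish, and $E^\infty_{q,q} = E^2_{q,q}$.
\end{proof}

We now describe a configuration of cones that contributes to the cokernel in a single degree.

\begin{definition}
Let $2 \leq k \leq n-1$. A fan in $N_\R$ with maximal cones $\sigma_0, \ldots, \sigma_k$ is a \emph{hollow $k$-simplex} if $\sigma_0 \cap \cdots \cap \sigma_k = \{0\}$, and there are affinely independent $u_0, \ldots, u_k \in M_\Q$ such that, for every nonempty proper subset $I$ of $\{0, \ldots, k\}$, the cone $\bigcap_{i \in I} \sigma_i$ spans
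\[
L_I = \{ v \in N_\R \, | \, \< u_i, v \> = \< u_j, v \> \mbox{ for all } i,j \in I \}.
\]
\end{definition}

\noindent For $n = 3$ and $k = 2$, the three sides of a triangular prism give an example. The fan over this prism is treated by a computer calculation in \cite[Example~4.2]{CS26}, and its cokernel has rank two, in agreement with what follows.

\begin{lemma} \label{hollow}
Let $\Lambda$ be a hollow $k$-simplex. Then $H^q(\Lambda) = 0$ for $q \neq 0, k-1$. Moreover, $\Tor^S_p(H^{k-1}(\Lambda),\Q)$ is concentrated in degree $p+1$ and has dimension $\binom{n}{p+1} - \binom{k}{p+1}$.
\end{lemma}

\begin{proof}
For $I \subset \{0, \ldots, k\}$, let $S_I = S[t]/(t - u_i \, | \, i \in I)$. If $I$ is nonempty, this is the ring of polynomials on $L_I$. The linear forms $x_i = t - u_i$ are independent. So the complex with terms $\bigoplus_{|I| = q+1} S_I$, for $-1 \leq q \leq k$, is the tensor product of a polynomial ring with the two-term complexes $\Q[x_i] \rightarrow \Q$, and it has cohomology only for $q = -1$. Its part $D$ in degrees $q \geq 0$ therefore has no cohomology in positive degrees.

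Let $L = L_{\{0, \ldots, k\}}$, a subspace of codimension $k$, let $S_L$ be its ring of polynomials, and let $\m_L \subset S_L$ be the ideal of the origin. The \v{C}ech complex of $\Lambda$ is the quotient of $D$ in which the last term $S_L$ is replaced by $S_L/\m_L$. By the long exact sequence, its only higher cohomology is $H^{k-1}(\Lambda) \cong \m_L$.

The map $S_L \rightarrow \Q$ induces the inclusion of $\bigwedge^* L^\perp$ in $\bigwedge^* M_\Q$ on Koszul homology. Hence $\Tor^S_p(\m_L,\Q) \cong \bigwedge^{p+1} M_\Q / \bigwedge^{p+1} L^\perp$, in degree $p+1$.
\end{proof}

\begin{lemma} \label{embedding}
Given integers $k_1, \ldots, k_r$ between $2$ and $n-1$, there is a complete projective fan $\Delta$ in $N_\R$ with subfans $\Lambda_1, \ldots, \Lambda_r$, any two meeting only at the origin, such that $\Lambda_a$ is a hollow $k_a$-simplex and all cones outside these subfans are simplicial.
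\end{lemma}

\begin{proof}
Take a rational simplicial $n$-polytope in $M_\R$ with the origin in its interior, whose graph has $r$ vertices at mutual distance at least four; a long stacked polytope will do. Choose a $k_a$-dimensional face containing the $a$-th of these vertices, and let $W_a$ be its vertex set. Stellarly subdivide each chosen face, by adding a rational point just beyond it. In the resulting simplicial polytope, $W_a$ is affinely independent and does not span a face, each of its proper subsets does span a face, and no edge joins two different $W_a$.

Let $Q_0 \subset N_\R$ be the polar simple polytope, defined by $u \leq 1$ for all vertices $u$. For each proper subset $I$ of each $W_a$, let $F_I$ be the face of $Q_0$ on which $u = 1$ for all $u \in I$. It has codimension $|I|$, and $F_\emptyset = Q_0$. Choose $n+1$ rational points in the relative interior of each $F_I$, one at a time, so that a point chosen in $F_I$ avoids every affine subspace that is spanned by earlier points and does not contain $F_I$. In particular, the points chosen in $F_I$ affinely span it. We may arrange that those in $F_\emptyset$ surround the origin. Let $Q$ be the convex hull of all of the points, and let $\Delta$ be the fan over the faces of $Q$.

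For $u \in W_a$, the set $Q \cap \{u = 1\}$ is a facet of $Q$. Let $\Lambda_a$ be the subfan generated by the cones over these $k_a + 1$ facets. For a nonempty proper subset $I \subset W_a$, the cone over $Q \cap F_I$ has dimension $n - |I| + 1$, and so it spans $L_I$. The facets of $Q_0$ indexed by all of $W_a$ have no common point, and facets indexed by different $W_a$ are disjoint. Hence the $\Lambda_a$ are hollow simplices meeting only at the origin.

Suppose $F$ is a proper face of $Q$ that is not a simplex. In a minimal affinely dependent set of its vertices, the one chosen last lies in the affine span of the others. So the affine span of $F$ contains some $F_I$, and $I$ is nonempty. Let $g$ be an affine function that is nonnegative on $Q$ and cuts out $F$. Since $g$ vanishes on $F_I$, we can write $g = \sum_{u \in I} \lambda_u (1-u)$. Evaluating at a chosen point of $F_{I \smallsetminus \{u\}}$ shows that $\lambda_u \geq 0$. Some $\lambda_u$ is positive, and then $F \subset \{u = 1\}$. So the cone over $F$ belongs to one of the $\Lambda_a$.
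\end{proof}

\begin{proof}[Proof of Theorem~\ref{cokernels}]
Apply Lemma~\ref{embedding}, with each $k$ occurring $m_k$ times. We claim that
\[
H^q(\Delta) \cong H^q(\Lambda_1) \oplus \cdots \oplus H^q(\Lambda_r) \qquad \mbox{for } q \geq 1.
\]
For the union of the $\Lambda_a$ in place of $\Delta$, this follows from the Mayer--Vietoris sequence, because the subfans meet only at the origin and constants extend. We obtain $\Delta$ from this union by adding simplicial cones $\tau$ one at a time, in order of dimension. By flabbiness, the boundary of $\tau$ has no higher cohomology, and each piecewise polynomial on it extends to $\tau$. So, again by Mayer--Vietoris, adding $\tau$ does not change the higher cohomology. This proves the claim.

By Lemma~\ref{hollow}, the hypothesis of Corollary~\ref{linear} holds, and $\Tor^S_{k-1}(H^{k-1}(\Delta),\Q)$ has dimension $m_k \big( \binom{n}{k} - 1 \big)$.
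\end{proof}

\section{Generators of the kernel} \label{kernel section}

Let $\Delta$ be a complete fan with $s$ maximal cones. Let $B$ be the graded $S$-module with a generator $[\tau]$ of degree $-\codim \tau$ for each cone, and relations
\begin{equation} \label{presentation}
u \cdot [\gamma] = \sum_\tau \< u, v_{\tau/\gamma} \> [\tau] \qquad \mbox{for } u \in \gamma^\perp.
\end{equation}
This is Brion's presentation of $A^T_*(X)_\Q$ \cite[Theorem~2.1]{Brion97}. By definition, $\Hom_S(B,\Q)$ is the space of Minkowski weights. By (\ref{relation}), each piecewise polynomial $f$ gives a homomorphism $c_f : B \rightarrow S$. Conversely, the relations show that a homomorphism $B \rightarrow S$ is determined by its values on the maximal cones, and that these values agree along the walls. So $\iota^*$ is identified with the natural map
\begin{equation} \label{duality}
\Hom_S(B,S) \rightarrow \Hom_S(B,\Q).
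\end{equation}
This is equivariant Kronecker duality \cite{Gonzales15}, and it is also the starting point of \cite{CS26}. The additional ingredient that we need is the following.

\begin{proposition} \label{torsion free}
The $S$-module $B$ is torsion free of rank $s$.
\end{proposition}

\begin{proof}
Let $K$ be the fraction field of $S$. By (E2), there is a homomorphism $e: B \rightarrow K^s$ taking $[\tau]$ to $(e_{\sigma,\tau})_\sigma$. It takes the maximal cones to the standard basis, so it suffices to show that $e$ is injective.

Suppose $b = \sum g_\gamma [\gamma]$ is in the kernel, where $g_\gamma \in S$ and the sum is over cones of codimension at most $j$. We show that $b = 0$ by induction on $j$, the case $j = 0$ being clear. Let $\tau$ have codimension $j > 0$, and choose a maximal cone $\sigma \succeq \tau$. Then
\[
\sum_{\gamma \preceq \sigma} g_\gamma \, e_{\sigma,\gamma} = 0.
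\]
Let $\nu$ be the valuation on $K$ given by order of vanishing along $\Span \tau$. By (E1), $e_{\sigma,\tau}$ is a nonzero homogeneous rational function of degree $-j$ in the elements of $\tau^\perp$, so $\nu(e_{\sigma,\tau}) = -j$. Let $\gamma$ be any other face of $\sigma$ of codimension at most $j$. Distinct faces of $\sigma$ have distinct spans, so a basis for $\gamma^\perp$ contains fewer than $j$ elements of $\tau^\perp$. By (E1) again, $\nu(e_{\sigma,\gamma}) > -j$.

It follows that $\nu(g_\tau) > 0$, so $g_\tau$ is in the ideal generated by $\tau^\perp$. This holds for all $\tau$ of codimension $j$, and we can use (\ref{presentation}) to rewrite $b$ in terms of cones of smaller codimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivalence}]
Choose homogeneous $f_1, \ldots, f_r$ whose images are a basis for the image of $\iota^*$. The map $(c_{f_1}, \ldots, c_{f_r}): B \rightarrow S^{\oplus r}$ is surjective modulo $M$, and hence surjective, by the graded Nakayama lemma. So $r \leq s$. If $r = s$, the kernel has rank zero, and it vanishes by Proposition~\ref{torsion free}. Then $B$ is free, so (\ref{duality}) is surjective with kernel generated by $M$. Thus (3) implies (1) and (2).

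If (1) holds, then $r = \dim B/MB$. If (2) holds, then $r = \dim \PP^*(\Delta)/(M)$, because the kernel in degree one is $M_\Q$ \cite[Theorem~4.5]{KP08}. In either case $r$ is the minimal number of generators of a module of rank $s$. So $r \geq s$, and (3) follows.
\end{proof}

Now suppose $\Delta$ is the normal fan of a lattice polytope $P$. For a set $V$ of vertices of $P$, let $R(V) \subset S^V$ be the module of tuples $(f_u)_{u \in V}$ such that $u - u'$ divides $f_u - f_{u'}$ whenever $u, u' \in V$ are joined by an edge. When $V$ is the set of all vertices, $R(V) = \PP^*(\Delta)$. We make $S^V$ and $R(V)$ into $S[t]$-modules by letting $t$ act on the $u$-component as multiplication by $u$. For $S[t]$-modules that are finite over $S$, local cohomology at the origin is the same over the two rings, and hence so is Castelnuovo--Mumford regularity. We call $V$ a \emph{clique} if any two of its elements are joined by an edge.

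\begin{proposition} \label{regularity}
If $V$ is a clique, then $R(V) \cong S[t]/\prod_{u \in V}(t-u)$. Otherwise, $\reg R(V) \leq |V| - 2$.
\end{proposition}

\begin{proof}
No three vertices of $P$ are collinear, so the first statement follows from Lemma~\ref{interpolation}. We prove the second by induction on $|V|$.

Suppose first that $V \smallsetminus \{u\}$ is a clique for some $u$. Then $R(V \smallsetminus \{u\})$ is free over $S$, with basis $1, t, \ldots, t^{|V|-2}$, and $R(V)$ surjects onto it. The kernel is free of rank one, and the degree of its generator is the number of neighbors of $u$ in $V$. This is at most $|V|-2$, since $V$ is not a clique, and the bound follows.

So assume that no $V \smallsetminus \{u\}$ is a clique. Then $|V| \geq 3$. If $|V| = 3$, there are no edges and $R(V) = S^V$. Let $|V| \geq 4$, and consider $D(V) = S^V/R(V)$, which is generated in degree zero. By induction, $\reg D(V \smallsetminus \{u\}) \leq |V| - 4$ for all $u$. The kernel of the surjection $D(V) \rightarrow D(V \smallsetminus \{u\})$ is killed by $t - u$. Indeed, if $f \in S^V$ restricts to an element of $R(V \smallsetminus \{u\})$, then $(t-u)f$ has $u$-component zero and $u'$-component divisible by $u' - u$, so it lies in $R(V)$.

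The module $D(V)$ is the image of the difference map
\[
\bigoplus_{u \in V} S[t]/(t-u) \rightarrow \bigoplus_{\mathrm{edges} \ uu'} S[t]/(t-u, t-u').
\]
Hence $D(V)$, the $D(V \smallsetminus \{u\})$, and the maps between them are all obtained by adjoining variables from modules and maps over the polynomial subring generated by the forms $t - u$, for $u \in V$. Adjoining variables does not change regularity. Applying Lemma~\ref{approximation} of the Appendix over this subring gives $\reg D(V) \leq |V| - 3$, and therefore $\reg R(V) \leq |V| - 2$.
\end{proof}

\begin{example}[Bipyramids] \label{bipyramid}
Let $n \geq 3$ and $m \geq n+1$, and write $M = M' \oplus \Z z$. Choose an $(n-1)$-dimensional lattice polytope in $M'_\R$ with the origin in its interior and with vertices $u_1, \ldots, u_m$, no two proportional. Let $P$ be the bipyramid over it with apexes $\pm z$, and let $\Delta$ be the normal fan of $P$.

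For $f \in \PP^*(\Delta)$, let $f_+$ and $f_-$ be the polynomials attached to the two apexes. Both apexes are joined to every $u_i$, so $f_+ - f_-$ lies in each of the ideals $(z - u_i, z + u_i) = (z,u_i)$. Modulo $z$, it is therefore divisible by $u_1 \cdots u_m$. It follows that the subring
\[
R' = \{ f \in \PP^*(\Delta) \, | \, f_+ \equiv f_- \bmod z \}
\]
contains every piecewise polynomial of degree less than $m$.

Let $g$ be the piecewise polynomial with $g_+ = (z - u_1) \cdots (z - u_m)$ that vanishes on all other maximal cones. It has degree $m > n$, so $\iota^* g = 0$. The kernel of $\iota^*$ is zero in degree zero, so any element of degree $m$ in the ideal generated by kernel elements of smaller degree is a sum of products of elements of degree less than $m$, and lies in $R'$. But $g$ is not in $R'$. So the kernel needs a generator of degree $m$.
\end{example}

\noindent A similar configuration, two large polygons joined by a strip of quadrilaterals, was used by DiPasquale to produce module generators of high degree for planar splines \cite[Section~5]{DiPasquale14}.

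\begin{proof}[Proof of Theorem~\ref{kernels}]
Let $P$ be a lattice polytope with normal fan $\Delta$, so $P$ has $s$ vertices. If they do not form a clique, then $\PP^*(\Delta)$ is generated as an $S$-module in degrees at most $s-2$, by Proposition~\ref{regularity}. Every homogeneous element of higher degree then lies in the ideal generated by $M$, and $M$ is contained in the kernel.

If the vertices do form a clique, then $\PP^*(\Delta)/(M) \cong \Q[t]/(t^s)$, and $t$ maps to an ample class, up to sign. So the kernel is generated by $M$ and $t^{n+1}$, and $n + 1 \leq s-2$.

Example~\ref{bipyramid}, with $m = s-2$, shows that the bound is attained.
\end{proof}

\section{Appendix: Regularity by approximation}

The following lemma is a form of the approximation theorem of Derksen and Sidman \cite{DS04}. We include a proof of the exact statement used above.

\begin{lemma} \label{approximation}
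Let $A$ be a standard graded polynomial ring over $\Q$, and let $\ell_1, \ldots, \ell_m$ span its space of linear forms. Let $D$ be a finitely generated graded $A$-module, generated in degrees at most $r$. Suppose that, for each $i$, there is a graded surjection $D \rightarrow D_i$ whose kernel is killed by $\ell_i$, with $\reg D_i \leq r-1$. Then $\reg D \leq r$.
\end{lemma}

\begin{proof}
We use induction on the number of variables, the case $A = \Q$ being clear. Let $\m$ be the irrelevant ideal. A general linear form $y$ is a nonzerodivisor on $D/H^0_\m(D)$, and then
\[
\reg D = \max \{ \reg H^0_\m(D), \ \reg D/yD \},
\]
by \cite[Proposition~20.20]{Eisenbud95}. The same holds for each $D_i$. So the surjections $D/yD \rightarrow D_i/yD_i$ satisfy the hypotheses over $A/(y)$, and $\reg D/yD \leq r$.

It remains to show that any homogeneous $c \in H^0_\m(D)$ of degree greater than $r$ is zero. Its image in $D/yD$ vanishes, so $c = yc'$, where $c'$ has degree at least $r$. By the choice of $y$, the element $c'$ also lies in $H^0_\m(D)$. Since $\reg D_i \leq r-1$, it maps to zero in every $D_i$. Hence $c'$ is killed by every $\ell_i$, and so by $y$.
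\end{proof}

\end{document}
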